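\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}

\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Lex}{Lex}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
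\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[$n$-abelian categories and $n$-cluster tilting modules]{representation of $n$-abelian categories by $n$-cluster tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18E10, 18E20, 18G15, 16D90}

\keywords{$n$-abelian category, $n$-exact category, $n$-cluster tilting module, embedding theorem, coherent ring}

\begin{abstract}
We prove a Freyd-Mitchell theorem for $n$-abelian categories whose target is again $n$-abelian. Every small $n$-abelian category embeds fully in $\add T$, where $T$ is an $n$-cluster tilting object in the category of finitely presented modules over a coherent self-FP-injective ring. The embedding preserves and reflects $n$-kernels and $n$-cokernels, and preserves all extension groups. The same construction realizes every small $n$-exact category as an $n$-extension closed subcategory of an $n$-abelian category. For every $n\geq 2$, the embedding theorem becomes false if finitely presented modules are replaced by all modules.
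\end{abstract}

\maketitle

\section{Introduction}
Iyama's higher Auslander-Reiten theory \cite{I} takes place in $n$-cluster tilting subcategories. Their intrinsic structure was axiomatized by Jasso \cite{J}, who defined $n$-abelian and $n$-exact categories. For $n=1$ these are the abelian and the exact categories.

The Freyd-Mitchell theorem \cite{Fr,Mi} embeds a small abelian category, fully and exactly, in the category of modules over a ring. Its target is a category of the same kind as its source, but it is concrete and has a projective generator. The corresponding target for an $n$-abelian category $\cM$ is an $n$-cluster tilting subcategory of a module category. When $\cM$ is already projectively generated, Jasso \cite[Theorem 3.20]{J} and Kvamme \cite{K1} obtained such a representation in the finitely presented functors on the projective objects.

For an arbitrary small $\cM$, Ebrahimi and Nasr-Isfahani \cite[Theorem B]{EN1} showed that the Yoneda embedding into the abelian category $\cL_2(\cM,\Ab)$ of absolutely pure functors preserves and reflects $n$-exactness. They asked whether the left $n$-exact functors form an $n$-cluster tilting subcategory there \cite[Question 4.6]{EN1}, and later reduced this to a question of rigidity \cite{EN4}. The strongest representation theorem that we know of is due to the same authors \cite{EN2} and, independently, to Kvamme \cite{K3}: $\cM$ is an $n$-cluster tilting subcategory of a small abelian category $\cA$. However, $\cA$ need not have any nonzero projective object. One can apply Mitchell's theorem to $\cA$, but this provides no $n$-cluster tilting subcategory of modules containing $\cM$.

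In this paper we construct such a subcategory, and we show that it can be generated by a single module. A ring is called an FC ring if it is coherent and self-FP-injective on both sides. A module $T\in\modd R$ is called $n$-cluster tilting if $\add T$ is an $n$-cluster tilting subcategory of the category $\modd R$ of finitely presented modules. In this case $\add T$ is $n$-abelian.

\begin{theorema}(See Theorem \ref{thmA})
Let $\cM$ be a small $n$-abelian category. There are an FC ring $R$, an $n$-cluster tilting module $T\in\modd R$ and a fully faithful functor $F:\cM\to\add T$ which preserves and reflects left $n$-exact and right $n$-exact sequences. Moreover, $F$ extends to an exact functor $\cA\to\modd R$ which is bijective on $\Ext^i$ for all $i\geq0$.
\end{theorema}

Theorem A follows from a more general statement. It says that, once the ambient category is allowed to grow, $n$-rigidity is the only obstruction to lying in an $n$-cluster tilting subcategory.

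\begin{theoremb}(See Theorem \ref{thmB})
Let $\cM$ be an $n$-rigid subcategory of a small exact category $\cE$. There are an FC ring $R$, an $n$-cluster tilting module $T\in\modd R$ and an exact functor $F:\cE\to\modd R$ such that $F(\cM)\subseteq\add T$ and $F$ is bijective on $\Ext^i$ for all $i\geq 0$.
\end{theoremb}

Small $n$-exact categories are known to embed in abelian categories \cite{E,EN3}. The weakly idempotent complete ones are $n$-cluster tilting in exact categories \cite{K4}. From Theorem B we deduce that every small $n$-exact category is an $n$-extension closed subcategory of an \emph{$n$-abelian} category (Theorem \ref{thmGQ}). We also deduce that every ring is the endomorphism ring of an object of an $n$-abelian category. This leads to the following result, which explains the use of finitely presented modules in Theorem A.

\begin{theoremc}(See Theorem \ref{thmC})
For each $n\geq2$ there is a small $n$-abelian category which has no fully faithful additive functor to an $n$-cluster tilting subcategory of $\Mod R$, for any ring $R$. The same holds with any locally finitely generated Grothendieck category in place of $\Mod R$.
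\end{theoremc}

In particular, \cite[Question 4.6]{EN1} has a negative answer for every $n\geq 2$.

Section 2 collects the facts on $n$-abelian and exact categories that we use. In Section 3 we give three ways of enlarging an exact category without changing its extension groups. In Section 4 we adjoin rigid resolutions by means of a category of conflations, pass to a single additive generator, and prove Theorems A and B. Section 5 contains the applications, including Theorem C.

\subsection{Notation}
We fix a positive integer $n$. Categories and functors are additive, subcategories are full and closed under finite direct sums, and small means essentially small. We write $\Ext^i$ for Yoneda extension groups, with $\Ext^0=\Hom$, and $X^{(I)}$ for the direct sum of copies of $X$ indexed by $I$. The subcategory $\add T$ consists of the direct summands of finite sums of copies of $T$. An abelian category carries the exact structure of all short exact sequences unless another one is specified. It is called Frobenius if every object is both a subobject and a quotient of a projective-injective object.

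\section{$n$-abelian categories and exact categories}
In this section we fix the terminology and record some basic tools. Our general references are \cite{J} and \cite{Bu}.

\subsection{$n$-abelian categories}
A complex $X^0\to X^1\to\cdots\to X^{n+1}$ in a category $\cM$ is left $n$-exact if
\[
0\to\cM(M,X^0)\to\cM(M,X^1)\to\cdots\to\cM(M,X^{n+1})
\]
is exact for all $M\in\cM$. Its first $n$ morphisms are then called an $n$-kernel of the last one. Right $n$-exact sequences and $n$-cokernels are the dual notions, and $n$-exact means left and right $n$-exact.

An idempotent complete category is $n$-abelian \cite[Definition 3.1]{J} if all morphisms have $n$-kernels and $n$-cokernels, each monomorphism forms an $n$-exact sequence with any of its $n$-cokernels, and dually for epimorphisms.

A subcategory $\cM$ of an exact category is $n$-rigid if $\Ext^i(\cM,\cM)=0$ for $0<i<n$. A generating, cogenerating and functorially finite subcategory $\cM$ of an abelian category is $n$-cluster tilting if
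\begin{align*}
\cM&=\{X\mid\Ext^i(X,\cM)=0\text{ for }0<i<n\}\\
&=\{X\mid\Ext^i(\cM,X)=0\text{ for }0<i<n\}.
\end{align*}

\begin{theorem}[{\cite[Theorem 3.16]{J}, \cite[Theorem A]{EN2}, \cite[Corollary 1.3]{K3}}]\label{known}
An $n$-cluster tilting subcategory of an abelian category is $n$-abelian. Every small $n$-abelian category is equivalent to an $n$-cluster tilting subcategory of a small abelian category.
\end{theorem}

By an \emph{$\cM$-resolution} and an \emph{$\cM$-coresolution} of $X$ we mean exact sequences
\[
0\to M_{n-1}\to\cdots\to M_0\to X\to0,\qquad 0\to X\to M^1\to\cdots\to M^n\to0,
\]
respectively, with all $M_i$ and $M^i$ in $\cM$. The length is part of the definition. The next lemma is standard; compare \cite[Proposition 4.4]{K2}.

\begin{lemma}\label{rigid}
Let $\cM$ be an $n$-rigid subcategory of an abelian category $\cA$.
\begin{itemize}
\item[(i)] An $\cM$-resolution stays exact under $\Hom(M,-)$ for all $M\in\cM$.
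\item[(ii)] If $\cM$ is generating, a complex $X^0\to\cdots\to X^{n+1}$ in $\cM$ is left $n$-exact if and only if $0\to X^0\to\cdots\to X^{n+1}$ is exact in $\cA$.
\item[(iii)] If $\cM$ is closed under direct summands and every object has an $\cM$-resolution and an $\cM$-coresolution, then $\cM$ is $n$-cluster tilting.
\end{itemize}
\end{lemma}
\begin{proof}
In an $\cM$-resolution of $X$, let $K_j$ be the kernel of the morphism starting at $M_j$. Suppose that $\Ext^i(Z,\cM)=0$ for $0<i<n$. For $0\leq j\leq n-2$, dimension shifting gives
\[
\Ext^1(Z,K_j)\hookrightarrow\Ext^2(Z,K_{j+1})\hookrightarrow\cdots\hookrightarrow\Ext^{n-1-j}(Z,M_{n-1})=0.
\]
So the resolution stays exact under $\Hom(Z,-)$. This proves (i), and shows that $M_0\to X$ is a right $\cM$-approximation. If $X$ itself satisfies the condition on $Z$, then $M_0\to X$ splits. These facts and their duals give (iii).

In (ii), exactness in $\cA$ implies left $n$-exactness by (i), applied to $\Ker(X^n\to X^{n+1})$. For the converse, cover the kernel of each differential by an object of $\cM$ and lift the covering morphism.
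\end{proof}

\subsection{Homological embeddings}

\begin{definition}
An exact functor between exact categories is \emph{homological} if it is bijective on $\Ext^i$ for all $i\geq0$. An \emph{enlargement} of a small exact category $\cE$ is a small exact category $\cE'$ with a homological functor $\cE\to\cE'$ which preserves projective-injective objects.
\end{definition}

Homological functors are fully faithful, and we treat them as inclusions. Enlargements can be composed. The union of a well-ordered chain of enlargements is an exact category, whose conflations are those occurring at some stage. It is an enlargement of each member, since a Yoneda extension, or an equivalence of two such extensions, involves only finitely many objects.

For a fully faithful exact functor $\cE\to\cE'$ we consider the following condition, which comes from Keller \cite[Section 12]{Ke}.
\begin{itemize}
\item[(K)] For every deflation $Y\to X$ in $\cE'$ with $X\in\cE$, there is a morphism $X'\to Y$ with $X'\in\cE$ such that the composite $X'\to X$ is a deflation in $\cE$.
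\end{itemize}

\begin{lemma}\label{keller}
A fully faithful exact functor $\cE\to\cE'$ satisfying {\rm(K)} is homological and preserves projective objects.
\end{lemma}
\begin{proof}
Call a contravariant $\delta$-functor $S^*$ on $\cE$ effaceable if, for $i>0$, each element of $S^i(X)$ is annihilated by some deflation $X'\to X$. A morphism between effaceable $\delta$-functors which is bijective in degree $0$ is bijective in all degrees. Indeed, given an element of degree $i$ in the source or target, choose a conflation $K\to X'\to X$ annihilating it. Injectivity and surjectivity then follow by induction on $i$ from the exact sequences
\[
S^{i-1}(X')\to S^{i-1}(K)\to S^i(X)\to S^i(X').
\]

A Yoneda class is annihilated by the last morphism of any representative. Hence, for $Z\in\cE$, the $\delta$-functor $\Ext^*_\cE(-,Z)$ is effaceable. By (K), so is the restriction of $\Ext^*_{\cE'}(-,Z)$ to $\cE$. This proves the first claim. If $X$ is projective in $\cE$, then (K) shows that every deflation onto $X$ in $\cE'$ splits.
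\end{proof}

For a small exact category $\cE$, let $\Lex\cE$ be the category of left exact functors $\cE^{\op}\to\Ab$. It is a Grothendieck category, the sum of the representable functors is a generator, and direct sums are computed objectwise. The Yoneda functor $\cE\to\Lex\cE$ is fully faithful, exact and satisfies (K); see \cite[Appendix A]{Bu}. For families $(X_a)$ and $(Y_b)$ in $\cE$ we have
\begin{equation}\label{sums}
\Ext^i_{\Lex\cE}\Big(\bigoplus_aX_a,\bigoplus_bY_b\Big)\cong\prod_a\bigoplus_b\Ext^i_\cE(X_a,Y_b).
\end{equation}
The first variable is handled by an injective resolution. For the second, apply the preceding proof to $\bigoplus_b\Ext_\cE^*(-,Y_b)\to\Ext_{\Lex\cE}^*(-,\bigoplus_bY_b)$.

The following lemma allows us to stay within small categories.

\begin{lemma}\label{small}
Let $\cG$ be a Grothendieck category with generator $U$, and let $\cG_\lambda$ consist of the quotients of $U^{(\lambda)}$. For all sufficiently large cardinals $\lambda$, the small subcategory $\cG_\lambda$ contains a prescribed set of objects and is closed under subobjects, quotients and sums of at most $\lambda$ objects. Moreover, $\cG_\lambda\to\cG$ satisfies {\rm(K)}.
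\end{lemma}
\begin{proof}
Take $\lambda$ infinite and so large that $U$ has at most $\lambda$ subobjects, and that $\cG_\lambda$ contains the prescribed objects and all subobjects of the finite powers of $U$. Closure under quotients and sums is clear. A subobject of $U^{(\lambda)}$ is the union of its intersections with the finite subsums, so it lies in $\cG_\lambda$. This gives closure under subobjects.

Let $p:Y\to X$ be an epimorphism with $X\in\cG_\lambda$. Write $Y$ as the directed union of its subobjects $Y_t\in\cG_\lambda$. For each component $u:U\to X$ of an epimorphism $U^{(\lambda)}\to X$, the object $U$ is the union of the subobjects $u^{-1}(pY_t)$, and at most $\lambda$ of these are distinct. Hence a sum of at most $\lambda$ of the $Y_t$ maps onto $X$.
\end{proof}

We also use the following fact from \cite[Section 1]{DRSS}. In an exact category, the conflations which stay exact under $\Hom(W,-)$, for all $W$ in a given class of objects, form an exact structure. The same holds for $\Hom(-,W)$.

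\section{enlargements of exact categories}
In this section $\cE$ is a small exact category. We adjoin direct sums, kernels and cokernels, and projective-injective objects to $\cE$. The notion of enlargement is self-dual, so each statement has a dual.

\subsection{Direct sums}

\begin{lemma}\label{addsums}
For every infinite cardinal $\kappa$ there is an enlargement $\cE'$ of $\cE$ which has direct sums of at most $\kappa$ objects. For families of this size,
\begin{itemize}
\item[(i)] sums of conflations are conflations;
\item[(ii)] formula \eqref{sums} holds with $\cE'$ in place of $\Lex\cE$;
\item[(iii)] sums of projective-injective objects of $\cE$ are projective-injective in $\cE'$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\cG=\Lex\cE$, and let $U$ be the sum of the representable functors. Choose $\lambda$ as in Lemma \ref{small}, larger than $\kappa$ and than the number of isomorphism classes in $\cE$. Let $\cQ$ be the class of the sums in (iii), formed in $\cG$, and put
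\[
\cE'=\{Y\in\cG_\lambda\mid\Ext^i_\cG(Y,\cQ)=0\text{ for all }i>0\}.
\]
By \eqref{sums}, $\cE\subseteq\cE'$. Inside $\cG_\lambda$, the subcategory $\cE'$ is closed under extensions, kernels of epimorphisms and sums of at most $\lambda$ objects. Thus it is an exact category whose deflations are the epimorphisms of $\cG$ between its objects.

Since $U^{(\lambda)}\in\cE'$, the inclusion $\cE'\to\cG_\lambda$ satisfies (K). Therefore $\cE'\to\cG$ is homological, and hence so is $\cE\to\cE'$. Statements (i) and (ii) follow from the corresponding statements in $\cG$. The objects of $\cQ$ are injective in $\cE'$ by construction, and they are projective in $\cG$ by Lemma \ref{keller}.
\end{proof}

\subsection{Kernels and cokernels}
The embedding $\cE\to\Lex\cE$ need not preserve injective objects. We correct this by a variant of the free abelian category \cite{Ad}, using Auslander's defect.

\begin{lemma}\label{abelian}
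The category $\cE$ has an abelian enlargement.
\end{lemma}
\begin{proof}
Let $\cA=(\Lex\cE)_\lambda\supseteq\cE$ be as in Lemma \ref{small}. Then $\cE\to\cA$ satisfies (K). Let $\cC$ be the abelian category of finitely presented covariant functors $\cA\to\Ab$, and write $h^X=\cA(X,-)$. The defect $w:\cC^{\op}\to\cA$ sends the cokernel of $h^f$ to $\Ker f$. It is exact, satisfies $w(h^X)=X$, and induces isomorphisms $\cC(G,h^X)\cong\cA(X,wG)$ \cite{Au}.

Let $\cS$ be the Serre subcategory of those $G\in\cC$ with $wG=0$ and $G(I)=0$ for every injective object $I$ of $\cE$. Put $\cB=(\cC/\cS)^{\op}$. Then $w$ induces an exact functor $\cB\to\cA$. The functors $\cC(-,h^X)$ and $\cC(h^I,-)$ invert all morphisms with kernel and cokernel in $\cS$. So these morphism groups are unchanged in the quotient, and
\begin{equation}\label{defect}
\cB(h^X,G)\cong\cA(X,wG),\qquad\cB(G,h^I)\cong G(I).
\end{equation}
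In particular, $h:\cE\to\cB$ is fully faithful. A conflation $X\to Y\to Z$ gives an exact sequence $0\to h^Z\to h^Y\to h^X\to G\to0$ in $\cC$ with $G\in\cS$. Thus $h$ is exact.

Let $G\to h^X$ be an epimorphism in $\cB$ with $X\in\cE$. Then $wG\to X$ is an epimorphism in $\cA$, so some deflation $X'\to X$ of $\cE$ factors through it. By \eqref{defect}, $h^{X'}\to h^X$ factors through $G\to h^X$. Hence $h$ satisfies (K), so it is homological and preserves projectives. It preserves injectives by the second isomorphism in \eqref{defect}, because evaluation at $I$ is exact on $\cC/\cS$.
\end{proof}

\subsection{Projective-injective objects}

\begin{lemma}\label{projinj}
There is an enlargement of $\cE$ in which every object of $\cE$ has an inflation to a projective-injective object.
\end{lemma}
\begin{proof}
Let $\kappa$ be infinite and at least the number of morphisms in a skeleton of $\cE$. Let $\cE_1$ be given by the dual of Lemma \ref{addsums}. Let $\cQ$ consist of the products of at most $\kappa$ projective-injective objects of $\cE$; these are projective-injective in $\cE_1$. For $X\in\cE$, the morphisms from $X$ to the projective-injective objects of the skeleton combine to a left $\cQ$-approximation $X\to Q_X$.

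For each $X\in\cE$, choose also a monomorphism $X\to J_X$ with $J_X$ injective in $\Lex\cE_1$. Choose $\cA=(\Lex\cE_1)_\lambda$ as in Lemma \ref{small}, containing $\cE_1$ and all $J_X$. Let $\cE'$ be the category of morphisms $(A_1\to A_0)$ in $\cA$. As conflations we take the short exact sequences which stay exact under
\[
\Hom(-,(Y\to0))\quad(Y\in\cA)\qquad\text{and}\qquad\Hom(-,(0\to Q))\quad(Q\in\cQ).
\]
The first condition says that the sequence of the components $A_1$ splits.

The functor $\cE_1\to\cE'$, $X\mapsto(0\to X)$, is fully faithful, and it is exact since the objects of $\cQ$ are injective in $\cE_1$. If $(A_1\to A_0)\to(0\to X)$ is a deflation, then $A_0\to X$ is an epimorphism. Condition (K) for $\cE_1\to\cA$ gives a morphism $X'\to A_0$, and hence a morphism $(0\to X')\to(A_1\to A_0)$. Thus $\cE_1\to\cE'$ satisfies (K). The objects of $\cQ$ are projective in $\cE'$ by Lemma \ref{keller}, and injective by the choice of conflations. So $\cE'$ is an enlargement of $\cE$.

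Put $I_X=(J_X\xrightarrow{1}J_X)$. For $A=(A_1\to A_0)$ we have
\[
\Hom(I_X,A)=\cA(J_X,A_1),\qquad\Hom(A,I_X)=\cA(A_0,J_X).
\]
Both functors are exact on conflations, so $I_X$ is projective-injective. Consider the monomorphism $(0\to X)\to(0\to Q_X)\oplus I_X$. Every morphism from its source to an object $(Y\to0)$ is zero, and every morphism to an object $(0\to Q)$ with $Q\in\cQ$ extends along it. It is therefore an inflation.
\end{proof}

\section{representation by $n$-cluster tilting modules}
In this section we first complete a rigid subcategory to an $n$-cluster tilting one. We then produce an additive generator and prove the embedding theorems.

\begin{definition}
A \emph{rigid pair} $(\cE,\cM)$ is a small exact category with an $n$-rigid subcategory. An \emph{extension} of it is a rigid pair $(\cE',\cM')$ such that $\cE'$ is an enlargement of $\cE$ and $\cM\subseteq\cM'$. A rigid pair $(\cB,\cN)$ is \emph{complete} if $\cB$ is Frobenius abelian and every object of $\cB$ has an $\cN$-resolution and an $\cN$-coresolution.
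\end{definition}

\subsection{Adjoining resolutions}

\begin{lemma}\label{approx}
Let $(\cE,\cM)$ be a rigid pair and $X\in\cE$. There are an extension $(\cE',\cM')$ and a deflation $U\to X$ which is a right $\cM'$-approximation, such that for all $Y\in\cE$ and $i>0$,
\begin{align*}
\Ext^i(Y,\cM)=0&\ \Longrightarrow\ \Ext^i(Y,\cM')=0,\\
\Ext^i(\cM,Y)=0&\ \Longrightarrow\ \Ext^i(\cM',Y)=0.
\end{align*}
\end{lemma}
\begin{proof}
By the dual of Lemma \ref{projinj}, we may assume that there is a deflation $P\to X$ with $P$ projective-injective. Adding $P$ to $\cM$ affects none of the vanishing conditions, so assume $P\in\cM$.

Apply Lemma \ref{addsums} with $\kappa$ large, and let $\cM'$ consist of the sums of at most $\kappa$ objects of $\cM$. Rigidity and the two implications follow from \eqref{sums}. Let $U=\bigoplus_{f:M\to X}M$, where $M$ runs through a skeleton of $\cM$. The canonical morphism $U\to X$ is a right $\cM'$-approximation. It is a deflation because its restriction to the direct summand $P$ is one.
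\end{proof}

The next lemma is the main step. It replaces an approximation of $X$ by one whose kernel is projective, at the price of enlarging the category. The construction is modelled on the gluing of MacPherson and Vilonen \cite{MV}; related exact structures on monomorphism categories are studied in \cite{HM}.

\begin{lemma}\label{key}
Let $(\cE,\cM)$ be a rigid pair and $0\leq j\leq n-2$. Suppose that $X\in\cE$ satisfies
\begin{align*}
\Ext^i(X,\cM)&=0\quad\text{for }0<i<n,\\
\Ext^i(\cM,X)=\Ext^i(X,X)&=0\quad\text{for }0<i\leq j.
\end{align*}
Then there are an extension $(\cE',\cM')$ and a conflation $X'\to N\to X$ such that $N\in\cM'$, the object $X'$ is projective in $\cE'$, and $\Ext^i(\cM',X')=0$ for $0<i\leq j+1$.
\end{lemma}
\begin{proof}
By Lemma \ref{approx}, which preserves the hypotheses, we may assume that there is a conflation $K\to U\to X$ in $\cE$ in which $U\to X$ is a right $\cM$-approximation.

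Let $\cE'$ be the category of all conflations $Y=(Y_2\to Y_1\to Y_0)$ of $\cE$. It is exact with the termwise conflations \cite[Exercise 3.9]{Bu}. We keep only those termwise conflations for which the sequence of the components $Y_2$ splits. These form an exact structure, since
\begin{equation}\label{projective}
\Hom\big((W\xrightarrow{1}W\to0),Y\big)=\cE(W,Y_2)\qquad(W\in\cE).
\end{equation}

Define $\iota:\cE\to\cE'$ by $\iota Z=(0\to Z\xrightarrow{1}Z)$. This exact functor has the exact left adjoint $Y\mapsto Y_0$ and the exact right adjoint $Y\mapsto Y_1$. An adjunction between exact functors extends to Yoneda extensions, by pulling back along the unit and pushing out along the counit. Hence for all $i\geq0$,
\begin{equation}\label{adjoint}
\Ext^i_{\cE'}(Y,\iota Z)\cong\Ext^i_\cE(Y_0,Z),\qquad\Ext^i_{\cE'}(\iota Z,Y)\cong\Ext^i_\cE(Z,Y_1).
\end{equation}
Thus $\iota$ is homological and preserves projectives and injectives, so $\cE'$ is an enlargement.

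Put $N=(K\to U\to X)$ and $X'=(K\xrightarrow{1}K\to0)$. There is an evident conflation $X'\to N\to\iota X$, and $X'$ is projective by \eqref{projective}. Let $\cM'$ consist of the finite sums of copies of $N$ and objects of $\iota\cM$. For $M\in\cM$ and $0<i<n$, \eqref{adjoint} gives
\[
\Ext^i(\iota M,N)=\Ext^i(M,U)=0,\qquad\Ext^i(N,\iota M)=\Ext^i(X,M)=0.
\]
For the same $i$, consider the exact sequence
\[
\Ext^i(\iota X,N)\to\Ext^i(N,N)\to\Ext^i(X',N).
\]
Its first term is $\Ext^i(X,U)$, which vanishes as $U\in\cM$. Its last term vanishes as $X'$ is projective. So $\cM'$ is $n$-rigid.

We claim that $N\to\iota X$ is a right $\cM'$-approximation. On morphisms from $\iota M$ it induces the surjection $\cE(M,U)\to\cE(M,X)$. A morphism $N\to\iota X$ is the same as an endomorphism of $X$. Since $U\to X$ is an approximation, this endomorphism lifts to $U$, and so to an endomorphism of the conflation $N$. This proves the claim.

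Finally, for $M'\in\cM'$ and $0<i\leq j+1\leq n-1$ we have an exact sequence
\[
\Ext^{i-1}(M',N)\to\Ext^{i-1}(M',\iota X)\to\Ext^i(M',X')\to0.
\]
If $i=1$, the first map is surjective by the claim. If $i>1$, the second term vanishes by hypothesis, because $\Ext^{i-1}(N,\iota X)=\Ext^{i-1}(X,X)$.
\end{proof}

\begin{proposition}\label{resolve}
Let $(\cE,\cM)$ be a rigid pair and $Y\in\cE$. There is an extension $(\cE',\cM')$ in which $Y$ has an $\cM'$-coresolution. Dually, there is one in which $Y$ has an $\cM'$-resolution.
\end{proposition}
\begin{proof}
For $n=1$ take $\cM'=\cE'=\cE$. Let $n\geq2$. We pass to finitely many successive extensions, each of which we again call $(\cE,\cM)$.

\emph{Step 1.} Put $Y^0=Y$. For $k=1,\ldots,n-1$, the dual of Lemma \ref{approx} gives a conflation $Y^{k-1}\to M^k\to Y^k$ whose first morphism is a left $\cM$-approximation. By the long exact sequence, $\Ext^1(Y^k,\cM)=0$ and $\Ext^i(Y^k,M)\cong\Ext^{i-1}(Y^{k-1},M)$ for $M\in\cM$ and $1<i<n$. The vanishing obtained at earlier stages persists, so $\Ext^i(Y^k,\cM)=0$ for $0<i\leq k$. With $V=Y^{n-1}$ we obtain an exact sequence
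\begin{equation}\label{first}
0\to Y\to M^1\to\cdots\to M^{n-1}\to V\to0
\end{equation}
such that $\Ext^i(V,\cM)=0$ for $0<i<n$.

\emph{Step 2.} Put $V_0=V$. Apply Lemma \ref{key} to $V_j$ for $j=0,\ldots,n-2$, obtaining conflations $V_{j+1}\to N_j\to V_j$. This is possible because each new object $V_{j+1}$ is projective in the category just constructed and satisfies $\Ext^i(\cM,V_{j+1})=0$ for $0<i\leq j+1$. For the same reason, adding $N_{n-1}=V_{n-1}$ to $\cM$ preserves $n$-rigidity. We now have an $\cM$-resolution
\begin{equation}\label{second}
0\to N_{n-1}\to N_{n-2}\to\cdots\to N_0\to V\to0.
\end{equation}

\emph{Step 3.} By Lemma \ref{abelian} we may assume that $\cE$ is abelian. By Lemma \ref{rigid}(i), the identity of $V$ lifts successively to morphisms $M^{n-1-j}\to N_j$ for $0\leq j\leq n-2$. These induce a morphism $Y\to N_{n-1}$ on kernels, so we have a chain map from \eqref{first} to \eqref{second}. After deleting $V$ from both complexes, it is a quasi-isomorphism. Its mapping cone
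\[
0\to Y\to M^1\oplus N_{n-1}\to\cdots\to M^{n-1}\oplus N_1\to N_0\to0
\]
is therefore exact, and is an $\cM$-coresolution of $Y$.
\end{proof}

\begin{proposition}\label{complete}
Every rigid pair has a complete extension.
\end{proposition}
\begin{proof}
Let $(\cE_0,\cM_0)$ be the given pair, and suppose that $(\cE_m,\cM_m)$ has been constructed. Well-order a skeleton of $\cE_m$ and apply both parts of Proposition \ref{resolve} to its objects in turn, taking unions at limit stages. Then apply Lemma \ref{projinj}, its dual, and Lemma \ref{abelian}.

This gives an extension $(\cE_{m+1},\cM_{m+1})$ with $\cE_{m+1}$ abelian. In it, every object of $\cE_m$ has an $\cM_{m+1}$-resolution and an $\cM_{m+1}$-coresolution, and is a subobject and a quotient of a projective-injective object. All these properties persist in further extensions. Hence the union over $m<\omega$ is complete.
\end{proof}

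\subsection{An additive generator}
The subcategory produced by Proposition \ref{complete} need not be of the form $\add T$. To achieve this we use an iterated form of the Eilenberg swindle, along functors which need not be full.

\begin{proposition}\label{generator}
Let $(\cE,\cM)$ be a rigid pair. There are a complete pair of the form $(\cC,\add T)$, with $T\in\cC$, and a homological functor $\cE\to\cC$ taking $\cM$ into $\add T$.
\end{proposition}
\begin{proof}
By a \emph{tower} we mean the following data. First, a chain $(\cB_\alpha,\cN_\alpha)_{\alpha<\omega_1}$ of complete extensions of $(\cE,\cM)$, each extending the earlier ones. We write $\cB_{<\alpha}$ and $\cN_{<\alpha}$ for the unions over $\beta<\alpha$. Second, objects $T_\alpha\in\cN_\alpha$ and, for $\alpha>0$, exact functors $\Sigma_\alpha:\prod_{k<\omega}\cB_{<\alpha}\to\cB_\alpha$, such that:
\begin{itemize}
\item[(T1)] every object of $\cN_{<\alpha}$ is a direct summand of $T_\alpha$;
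\item[(T2)] $\Sigma_\alpha$ takes sequences of projective-injective objects to projective-injective objects, and sequences in $\cN_{<\alpha}$ into $\cN_\alpha$;
\item[(T3)] there are natural isomorphisms $\Sigma_\alpha(X,0,0,\ldots)\cong X$ and $\Sigma_\alpha(0,X_0,X_1,\ldots)\cong\Sigma_\alpha(X_0,X_1,\ldots)$.
\end{itemize}

\emph{Step 1: towers exist.} Let $(\cB_0,\cN_0)$ be any complete extension and $T_0=0$. For $\alpha>0$, apply Lemma \ref{addsums} to $\cB_{<\alpha}$, with $\kappa$ at least the number of its isomorphism classes. The sums of at most $\kappa$ objects of $\cN_{<\alpha}$ form an $n$-rigid subcategory. Let $T_\alpha$ be the sum of a skeleton of $\cN_{<\alpha}$, and let $\Sigma_\alpha$ be the countable direct sum functor. Let $(\cB_\alpha,\cN_\alpha)$ be a complete extension of the resulting pair. The sums need not keep their universal property in $\cB_\alpha$, but (T1)--(T3) remain true.

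\emph{Step 2: the derived tower.} Given a tower, put
\[
\cB'_\alpha=\cB_{\omega\alpha+\omega},\qquad\cN'_\alpha=\cN_{\omega\alpha+\omega},\qquad T'_\alpha=\Sigma_{\omega\alpha+\omega}\big((T_{\omega\alpha+k})_{k<\omega}\big),
\]
and let $\Sigma'_\alpha$ be the restriction of $\Sigma_{\omega\alpha+\omega}$. Here $\omega\alpha$ is the ordinal product, and $\omega\alpha+\omega<\omega_1$. For $\beta<\alpha$ we have $\cN'_\beta\subseteq\cN_{\omega\alpha}$. So the objects of $\cN'_\beta$ are summands of $T_{\omega\alpha+1}$, which is a summand of $T'_\alpha$ by (T3). Thus the primed data form a tower.

Define an exact functor
\[
\Phi:\prod_{\alpha<\omega_1}\cB_\alpha\to\prod_{\alpha<\omega_1}\cB'_\alpha,\qquad\Phi(Z)_\alpha=\Sigma_{\omega\alpha+\omega}\big((Z_{\omega\alpha+k})_{k<\omega}\big).
\]
It preserves projective-injective objects and sends $(T_\alpha)$ to $(T'_\alpha)$. Suppose that $Z_\alpha\in\cN_\alpha$ for all $\alpha$. By (T1), the sequence $(0,Z_{\omega\alpha},Z_{\omega\alpha+1},\ldots)$ is a summand of $(T_{\omega\alpha},T_{\omega\alpha+1},T_{\omega\alpha+2},\ldots)$. By (T3) it follows that
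\begin{equation}\label{swindle}
\Phi(Z)\text{ is a direct summand of }(T'_\alpha)_{\alpha<\omega_1}.
\end{equation}

\emph{Step 3: iteration.} Start with a tower and derive it repeatedly. For the $m$-th tower, let $\cC_m=\prod_\alpha\cB_\alpha$, $\cD_m=\prod_\alpha\cN_\alpha$ and $T^m=(T_\alpha)_\alpha$. Exact sequences and projective resolutions in a product are formed componentwise. Hence so are extension groups, and $(\cC_m,\cD_m)$ is a complete pair.

Let $\Phi_m:\cC_m\to\cC_{m+1}$ be the functor of Step 2. Let $J_m:\cE\to\cC_m$ place an object in the component $\alpha=0$, with all other components zero. Then $J_m$ is homological and takes $\cM$ into $\cD_m$. By (T3), $\Phi_mJ_m\cong J_{m+1}$.

Let $\cC$ be the direct limit of the categories $\cC_m$ along the $\Phi_m$. Every object of $\cC$ comes from some $\cC_m$, and its morphism groups are the direct limits of those of the $\cC_m$. As the $\Phi_m$ are exact, $\cC$ is abelian and the functors $\cC_m\to\cC$ are exact. Moreover, every short exact sequence in $\cC$ is isomorphic to the image of one in some $\cC_m$.

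Since the $\Phi_m$ preserve projective-injective objects and direct limits of abelian groups are exact, these objects remain projective-injective in $\cC$. So $\cC$ is Frobenius. Computing with projective resolutions, we also see that its extension groups are the direct limits of those of the $\cC_m$.

It follows that the functor $\cE\to\cC$ induced by $J_0$ is homological. It also follows that the common image $T$ of the objects $T^m$ satisfies $\Ext^i(T,T)=0$ for $0<i<n$. By \eqref{swindle}, the image of each $\cD_m$ lies in $\add T$. In particular this holds for the image of $\cM$. Finally, $\cD_m$-resolutions and $\cD_m$-coresolutions are sent to $\add T$-resolutions and $\add T$-coresolutions. Thus $(\cC,\add T)$ is complete.
\end{proof}

\subsection{The embedding theorems}

\begin{theorem}\label{thmB}
Let $\cM$ be an $n$-rigid subcategory of a small exact category $\cE$. There are an FC ring $R$, an $n$-cluster tilting module $T\in\modd R$ and an exact functor $F:\cE\to\modd R$ with $F(\cM)\subseteq\add T$, which induces isomorphisms
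\[
\Ext^i_\cE(X,Y)\cong\Ext^i_R(FX,FY)\qquad(X,Y\in\cE,\ i\geq0).
\]
\end{theorem}
\begin{proof}
Take $(\cC,\add T)$ as in Proposition \ref{generator}. By Lemma \ref{rigid}(iii), $\add T$ is $n$-cluster tilting in $\cC$. Choose an epimorphism $P\to T$ with $P$ projective, and put $R=\End_\cC(P)$. Every object of $\cC$ is a quotient of an object of $\add T$, and hence of a finite power of $P$. So every object has a presentation by finite powers of $P$. The exact functor $\cC(P,-):\cC\to\Mod R$ therefore induces an equivalence $\cC\simeq\modd R$.

Let $f$ be a morphism between finitely generated projective right $R$-modules. Since $\cC$ is Frobenius, $f$ is a differential of a doubly infinite exact complex $P_\bullet$ of such modules, and $\Hom_R(P_\bullet,R)$ is exact too. Every finitely presented right module is the cokernel of some $f$, and every finitely presented left module is the cokernel of some $\Hom_R(f,R)$.

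Hence every finitely presented module $X$, on either side, has a resolution by finitely generated projectives and satisfies $\Ext^i_R(X,R)=0$ for $i>0$. So $R$ is an FC ring, and extension groups in $\modd R$ agree with those in $\Mod R$. Let $F$ be the composite $\cE\to\cC\simeq\modd R$.
\end{proof}

\begin{theorem}\label{thmA}
Let $\cM$ be a small $n$-abelian category, regarded as an $n$-cluster tilting subcategory of a small abelian category $\cA$ by Theorem \ref{known}. There are an FC ring $R$, an $n$-cluster tilting module $T\in\modd R$ and a homological functor $F:\cA\to\modd R$ which restricts to a fully faithful functor $\cM\to\add T$. For a complex $X:X^0\to\cdots\to X^{n+1}$ in $\cM$, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is left $n$-exact in $\cM$;
\item[(ii)] $FX$ is left $n$-exact in $\add T$;
\item[(iii)] $0\to FX^0\to\cdots\to FX^{n+1}$ is an exact sequence of $R$-modules.
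\end{itemize}
The dual equivalences hold for right $n$-exact sequences.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thmB} to $(\cA,\cM)$. By Lemma \ref{rigid}(ii), conditions (ii) and (iii) are equivalent, and (i) is equivalent to exactness of $0\to X^0\to\cdots\to X^{n+1}$ in $\cA$. The latter is equivalent to (iii), since a faithful exact functor between abelian categories preserves and reflects exactness.
\end{proof}

\section{applications}
In this section we apply Theorem \ref{thmB} to rigid subcategories which need not be $n$-abelian. We then use the resulting examples to prove Theorem C.

We begin with a Gabriel-Quillen theorem with $n$-abelian target. For the axioms of an $n$-exact category and its admissible $n$-exact sequences, see \cite[Definition 4.2]{J}.

\begin{theorem}\label{thmGQ}
Let $\cM$ be a small $n$-exact category. There are an FC ring $R$, an $n$-cluster tilting module $T\in\modd R$ and a fully faithful functor $F:\cM\to\add T$ with the following properties.
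\begin{itemize}
\item[(i)] A complex $X^0\to\cdots\to X^{n+1}$ in $\cM$ is an admissible $n$-exact sequence if and only if its image is $n$-exact in the $n$-abelian category $\add T$.
\item[(ii)] For $X,Y\in\cM$, every element of $\Ext^n_R(FX,FY)$ is represented by the image of an admissible $n$-exact sequence.
\end{itemize}
\end{theorem}
\begin{proof}
By \cite[Section 3]{E} and \cite[Propositions 3.1 and 3.2, Theorem 3.5]{EN3}, $\cM$ is an $n$-rigid subcategory of a Grothendieck category $\cG$ with two further properties. The admissible sequences are exactly the exact sequences $0\to X^0\to\cdots\to X^{n+1}\to0$ of $\cG$ with terms in $\cM$, and they represent all elements of $\Ext^n_\cG(X,Y)$ for $X,Y\in\cM$.

Choose $\cG_\lambda\supseteq\cM$ as in Lemma \ref{small}, and apply Theorem \ref{thmB} to $(\cG_\lambda,\cM)$. Both $\cG_\lambda\to\cG$ and $\cG_\lambda\to\modd R$ are homological functors between abelian categories, so they preserve and reflect exactness. Now (i) follows from Lemma \ref{rigid}(ii) and its dual, and (ii) from bijectivity on $\Ext^n$.
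\end{proof}

\begin{corollary}\label{rings}
Every small additive category is equivalent to a full subcategory of $\add T$, for some $n$-cluster tilting module $T$ over an FC ring. In particular, every ring is the endomorphism ring of an object of a small $n$-abelian category.
\end{corollary}
\begin{proof}
With the split exact structure, a category is an $n$-rigid subcategory of itself, so Theorem \ref{thmB} applies. For the second claim, take the finitely generated free modules over the given ring.
\end{proof}

In contrast, the ring $\ZZ$ is not an endomorphism ring in any $n$-cluster tilting subcategory of $\Mod R$ when $n\geq 2$. This follows from the next lemma. Its combinatorial content is the nonvanishing of the first derived limit of the inverse system $\mathbf{A}_{\omega,\omega_1}$, which underlies a theorem of Bergfalk and Lambie-Hanson on condensed abelian groups \cite[Theorem A]{BL}. We give a direct argument in our setting.

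\begin{lemma}\label{nonrigid}
Let $X$ be an object of a locally finitely generated Grothendieck category with $\End(X)\cong\ZZ$. Then $\Ext^1\big(\prod_{i<\omega}X^{(\omega_1)},X\big)\neq0$.
\end{lemma}
\begin{proof}
Put $N=\prod_{i<\omega}X^{(\omega_1)}$ and $N_\alpha=\prod_{i<\omega}X^{(\alpha)}\subseteq N$ for $\alpha<\omega_1$. A morphism from a finitely generated object to $X^{(\omega_1)}$ factors through a finite subsum. Hence a morphism from such an object to $N$ factors through some $N_\alpha$. Thus $N$ is the direct limit of the $N_\alpha$.

There are injections $e_\alpha:\alpha\to\omega$, for $\alpha<\omega_1$, such that $e_\alpha$ and $e_\beta|_\alpha$ differ at only finitely many points whenever $\alpha\leq\beta$. This is the usual construction of an Aronszajn tree \cite[Chapter II, Section 5]{Ku}. Let $\psi_\alpha:\omega\times\alpha\to\ZZ$ be the characteristic function of $\{(e_\alpha(\xi),\xi)\mid\xi<\alpha\}$.

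For $\alpha\leq\beta$, the function $\psi_\beta|_{\omega\times\alpha}-\psi_\alpha$ has finite support. Taking its values as coefficients of the coordinate projections, we obtain a morphism $c_{\alpha\beta}:N_\alpha\to X$. We have $c_{\alpha\gamma}=c_{\alpha\beta}+c_{\beta\gamma}|_{N_\alpha}$ for $\alpha\leq\beta\leq\gamma$. Therefore the morphisms
\[
\begin{pmatrix}1&c_{\alpha\beta}\\0&\mathrm{incl}\end{pmatrix}:X\oplus N_\alpha\to X\oplus N_\beta
\]
form a direct system. Its limit $E$ fits into an exact sequence $0\to X\to E\to N\to0$.

Suppose that this sequence splits. A retraction $E\to X$ gives morphisms $r_\alpha:N_\alpha\to X$ with $r_\alpha=c_{\alpha\beta}+r_\beta|_{N_\alpha}$. Let $\rho_\alpha(i,\xi)\in\End(X)=\ZZ$ be the restriction of $r_\alpha$ to the copy of $X$ indexed by $(i,\xi)$. The functions $\psi_\alpha+\rho_\alpha$ are compatible, so they are the restrictions of one function $\psi:\omega\times\omega_1\to\ZZ$.

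Fix $\alpha$. For any choice of ordinals $\xi_i<\alpha$, the copies of $X$ indexed by $(i,\xi_i)$ give a morphism $\prod_{i<\omega}X\to N_\alpha$. Compose it with $r_\alpha$ and apply $\Hom(X,-)$. This gives a homomorphism $\prod_{i<\omega}\ZZ\to\ZZ$ taking the $i$-th unit vector to $\rho_\alpha(i,\xi_i)$. By Specker's theorem \cite{Sp}, such a homomorphism vanishes on all but finitely many unit vectors. As the $\xi_i$ were arbitrary, $\rho_\alpha(i,-)=0$ for all large $i$.

Hence there are $m<\omega$ and an unbounded set $S\subseteq\omega_1$ such that $\psi(i,\xi)=\psi_\alpha(i,\xi)$ whenever $i\geq m$ and $\xi<\alpha\in S$. Since the $e_\alpha$ are injective, for each $i\geq m$ there is at most one $\xi$ with $\psi(i,\xi)\neq0$. These countably many ordinals lie below some $\gamma<\omega_1$. Choose $\alpha\in S$ with $\alpha\geq\gamma+\omega$. Then $e_\alpha(\xi)<m$ for the infinitely many $\xi$ with $\gamma\leq\xi<\alpha$. This contradicts the injectivity of $e_\alpha$.
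\end{proof}

\begin{theorem}\label{thmC}
Let $n\geq2$. There is a small $n$-abelian category $\cM$ which has no fully faithful functor to an $n$-cluster tilting subcategory of any locally finitely generated Grothendieck category. In particular, this applies to $\Mod R$ for every ring $R$.
\end{theorem}
\begin{proof}
By Corollary \ref{rings}, choose $\cM$ with an object whose endomorphism ring is $\ZZ$. If $\cM$ embedded fully in such a subcategory $\cN$, there would be $X\in\cN$ with $\End(X)\cong\ZZ$.

A right $\cN$-approximation of a direct sum of objects of $\cN$ splits, because the inclusion of each summand lifts. Thus $\cN$ is closed under direct sums, and dually under products. So $\prod_{i<\omega}X^{(\omega_1)}\in\cN$. Now Lemma \ref{nonrigid} contradicts $\Ext^1(\cN,\cN)=0$.
\end{proof}

\begin{remark}
By \cite[Theorem 4.2]{EN1}, $\cL_2(\cM,\Ab)$ is closed under direct limits of functors. It is thus a Grothendieck category in which the representable functors are finitely presented generators. For $\cM$ as in the preceding proof, one of them has endomorphism ring $\ZZ$. Hence no $n$-cluster tilting subcategory of $\cL_2(\cM,\Ab)$ contains all representable functors. In particular, the left $n$-exact functors do not form an $n$-cluster tilting subcategory, which answers \cite[Question 4.6]{EN1}.
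\end{remark}

Local finite generation was used only to write $N$ as the union of the $N_\alpha$ in Lemma \ref{nonrigid}. We do not know whether it can be dropped.

\begin{question}
Does Theorem \ref{thmC} hold for arbitrary Grothendieck categories?
\end{question}

\end{document}
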